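\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\Sv}{\mathbb S}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathbb X}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\ff}{\mathbf f}
\newcommand{\vp}{\boldsymbol\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\int_0^t\!\!\int_\Omega}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\Tr}{Tr}

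\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{A compressible power-law-Oldroyd--B fluid model\\ below the exponent $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional compressible Oldroyd--B system with stress diffusion, power-law shear stress of exponent $r$, and a bulk stress which keeps the velocity divergence bounded. Lu and Pokorn\'y obtained global weak solutions for $r\ge\frac52$. For every $r>\frac95$, including the Newtonian value $r=2$, and for large data, we construct a global generalized solution which is a weak solution in their sense away from a closed null set of times. For $r\ge 2$ we prove weak-strong uniqueness for generalized solutions. For square integrable initial stress and compatible Lipschitz initial velocity, the exceptional set is empty when $r>r_*$, where $r_*<\frac52$ depends on the size of the data. In general this set cannot be removed: if $2\le r<\frac{11}5$, generic square integrable data admit no weak solution on any time interval.
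\end{abstract}

\section{Introduction}

Dilute polymer solutions store elastic energy in the stretching of their molecules, and the Oldroyd--B model is the standard macroscopic description of this effect. Its energy controls the extra stress only in $L^1$. This gives no meaning to the product of the stress with the velocity gradient, which is the main obstacle to a large data theory.

In two dimensions, stress diffusion removes the obstacle. We refer to \cite{BB,CK} for incompressible fluids, to Barrett, Lu and S\"uli \cite{BLS} for the derivation and solvability of the compressible model, and to \cite{LZ} for weak-strong uniqueness. In three dimensions the available large data results modify either the model or the concept of solution. Nonlinear stress diffusion is used in \cite{KPS} and a modified free energy in \cite{BBM}. Energy-variational solutions for a regularized energy are constructed in \cite{ALR}, and solutions of the Hookean dumbbell model with a defect measure in the momentum equation in \cite{DS}.

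Feireisl, Liao and M\'alek \cite{FLM} introduced compressible power-law fluids whose bulk stress forces $\dv\vu$ to be bounded. In the absence of polymers they proved existence for power-law exponents $r\ge\frac{11}5$. Lu and Pokorn\'y \cite{LP} coupled this fluid with the model of \cite{BLS} and proved existence and weak-strong uniqueness for $r\ge\frac52$. We know of no existence result for their system with a smaller exponent.

The system is posed in $Q_T=(0,T)\times\Omega$, where $\Omega\subset\R^3$ is a bounded domain of class $C^{2,\beta}$, $\beta>0$. It reads
\begin{align}
\partial_t\vr+\dv(\vr\vu)&=0,\label{e1}\\
\partial_t(\vr\vu)+\dv(\vr\vu\otimes\vu)+\nabla\big(p(\vr)+q(\eta)\big)
&=\dv\big(\Sv(\vu)+\Lambda'(\dv\vu)\I+\T\big)+\vr\ff,\label{e2}\\
\partial_t\eta+\dv(\eta\vu)&=\e\Delta\eta,\label{e3}\\
\partial_t\T+\Dv(\vu\T)-\nabla\vu\,\T-\T\nabla^{\rm T}\vu
&=\e\Delta\T+\frac1{2\lambda}(k\eta\I-\T).\label{e4}
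\end{align}
The unknowns are the density $\vr$, the velocity $\vu$, the polymer number density $\eta$ and the extra stress $\T$. We write $(\nabla\vu)_{ij}=\partial_ju_i$, $\Dv(\vu\T)=\sum_j\partial_j(u_j\T)$, $q(\eta)=kL\eta+\zeta\eta^2$ and
\[
\Sv(\vu)=2\mu_0\big(1+|\mathbb D^d\vu|^2\big)^{\frac{r-2}2}\mathbb D^d\vu,\qquad
\mathbb D^d\vu=\tfrac12(\nabla\vu+\nabla^{\rm T}\vu)-\tfrac13\dv\vu\,\I .
\]
The constants $\mu_0,\e,k,L,\zeta,\lambda,b$ are positive. The potential $\Lambda:\R\to[0,\infty]$ is convex with $\Lambda(0)=0$. It is $C^1$ in $(-\frac1b,\frac1b)$, tends to infinity at the ends of this interval and is infinite outside it. The pressure satisfies $p\in C^2((0,\infty))$ and $p'>0$, and we put $P(\vr)=\vr\int_1^\vr p(z)z^{-2}\,{\rm d}z$. The initial and boundary conditions are
\begin{equation}\label{ibc}
(\vr,\vr\vu,\eta,\T)|_{t=0}=(\vr_0,\vr_0\vu_0,\eta_0,\T_0),\qquad
\vu=\mathbf 0,\ \ \partial_{\mathbf n}\eta=0,\ \ \partial_{\mathbf n}\T=0\ \text{ on }\partial\Omega .
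\end{equation}

Our aim is to go below $r=\frac52$. There the $L^2$ estimate of $\T$ no longer closes, and below $\frac{11}5$ the velocity also ceases to be a test function. We recover both on an open set of times of full measure, as in Leray's structure theorem \cite{Leray}. The density is rough and the bulk stress is singular, so we do not differentiate the equations. Instead we compare the velocity with its own earlier values. This yields a reverse H\"older inequality in time of Gehring's type \cite{Gehring}. For weak-strong uniqueness we measure the difference of two stresses in the Bures distance, which requires only $\T\in L^1$. Finally, we show that the existence theorem of \cite{LP} becomes false if it is transferred unchanged to $2\le r<\frac{11}5$.

Section \ref{s2} contains the definitions and the results, and Section \ref{s3} the estimates. Solutions are constructed in Section \ref{s4}. Weak-strong uniqueness is proved in Section \ref{s5} and nonexistence in Section \ref{s6}.

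The norms of $L^s(\Omega)$ and $W^{1,s}(\Omega)$ are $\|\cdot\|_s$ and $\|\cdot\|_{1,s}$, and $r'=r/(r-1)$. Matrices carry the Frobenius norm, and $\mathcal P$ is the cone of symmetric positive semidefinite $3\times3$ matrices. Differentials are omitted when no confusion can arise.

\section{Weak solution, main results}\label{s2}

\subsection{Weak formulation}

We always assume
\begin{equation}\label{data}
\vr_0\in L^\infty(\Omega),\ \ \inf\vr_0>0,\ \ \vu_0\in L^2(\Omega),\ \ 0\le\eta_0\in L^2(\Omega),\ \ \T_0\in L^1(\Omega;\mathcal P),\ \ \ff\in L^\infty(Q_T).
\end{equation}
We write $[g]_0^t=g(t)-g(0)$, where $g(0)$ is computed from the data. All solutions below satisfy $\T\in\mathcal P$ a.e.,
\begin{equation}\label{reg}
\begin{gathered}
\vr\in L^\infty(Q_T)\cap C([0,T];L^1),\qquad \eta\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}),\\
\vu\in L^\infty(0,T;L^2)\cap L^r(0,T;W^{1,r}_0),\qquad \Lambda(\dv\vu)\in L^1(Q_T),
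\end{gathered}
\end{equation}
and, for all $t$ and all $\psi\in C^\infty(\overline{Q_T})$,
\begin{equation}\label{mass}
\Big[\io\vr\psi\Big]_0^t=\iq\vr(\partial_t\psi+\vu\cdot\nabla\psi),\quad
\Big[\io\eta\psi\Big]_0^t=\iq\big(\eta(\partial_t\psi+\vu\cdot\nabla\psi)-\e\nabla\eta\cdot\nabla\psi\big).
\end{equation}
By the DiPerna--Lions theory \cite{DL}, $\vr$ is then a renormalized solution of \eqref{e1}. Since $|\dv\vu|<\frac1b$, it follows that
\begin{equation}\label{rho}
e^{-t/b}\inf\vr_0\le\vr(t,\cdot)\le e^{t/b}\sup\vr_0 .
\end{equation}
For a vector field $\vp$ we set
\[
\begin{aligned}
\mathcal A[\vp]=\io\Big(&\vr(\partial_t\vp+\vu\cdot\nabla\vp-\ff)\cdot(\vu-\vp)+\Sv(\vu):\nabla(\vu-\vp)+\Lambda(\dv\vu)-\Lambda(\dv\vp)\\
&-\big(p(\vr)+q(\eta)\big)\dv(\vu-\vp)-\T:\nabla\vp\Big).
\end{aligned}
\]

\begin{definition}\label{dweak}
A quadruple $(\vr,\vu,\eta,\T)$ as above is a \emph{weak solution} if
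\[
\T\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}),\qquad \vr\vu,\ \eta,\ \T\in C([0,T];L^1),
\]
equation \eqref{e4} with its initial and boundary conditions holds in the weak sense for test functions in $C^\infty(\overline{Q_T})$, and
\begin{equation}\label{mom}
\Big[\frac12\io\vr|\vu-\vp|^2\Big]_0^t+\int_0^t\mathcal A[\vp]+\iq\T:\nabla\vu\le0
\end{equation}
for a.e.\ $t$ and all $\vp\in C_c^\infty([0,T]\times\Omega;\R^3)$.
\end{definition}

This is \cite[Definition 2.1]{LP}, except that we allow $\T$ to be semidefinite. The momentum inequality stated there is \eqref{mom} minus the continuity equation tested with $\frac12|\vp|^2$.

When $\nabla\vu\,\T$ is not known to be integrable, we make two changes. First, by the trace of \eqref{e4}, the last term in \eqref{mom} equals
\[
W(t):=\Big[\frac12\io\Tr\T\Big]_0^t+\frac1{4\lambda}\iq(\Tr\T-3k\eta),
\]
which makes sense for integrable $\T$. Second, we renormalize \eqref{e4}, written as
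\[
\partial_t\T+\vu\cdot\nabla\T-\e\Delta\T=\G:=\nabla\vu\,\T+\T\nabla^{\rm T}\vu-\T\dv\vu+\frac1{2\lambda}(k\eta\I-\T).
\]
Let $\Phi(\A,\M)$ be $C^2$ near $\mathcal P\times\mathcal P$, with partial gradients $\Phi_1,\Phi_2$. We call $\Phi$ \emph{admissible} if it is concave on $\mathcal P\times\mathcal P$ and, uniformly for $\M$ in bounded sets,
\begin{equation}\label{adm}
|\Phi_1|\le C,\qquad |\Phi|+|\Phi_1\A|+|\Phi_2|\le C(1+|\A|)^{1/2}.
\end{equation}
Let $\mathcal Z$ be the space of functions $z\in W^{1,6}(Q_T)$ with $\nabla^2z\in L^6(Q_T)$ and $\partial_{\mathbf n}z=0$. For such functions $z$ and $\nabla z$ are bounded \cite{LSU}.

\begin{definition}\label{dgen}
A quadruple $(\vr,\vu,\eta,\T)$ as above is a \emph{generalized solution} if $\T\in L^\infty(0,T;L^1)\cap L^{6/5}(Q_T)$ and, for a.e.\ $t$,
\begin{gather}
\Big[\frac12\io\vr|\vu-\vp|^2\Big]_0^t+\int_0^t\mathcal A[\vp]+W(t)\le0,\label{gmom}\\
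\Big[\io\eta^2\Big]_0^t+\iq\big(2\e|\nabla\eta|^2+\eta^2\dv\vu\big)\le0,\label{geta}\\
\begin{aligned}
\Big[\io\Phi\psi\Big]_0^t\ge{}&\iq\Phi\big(\partial_t\psi+\dv(\psi\vu)+\e\Delta\psi\big)\\
&+\iq\psi\big(\Phi_1:\G+\Phi_2:(\partial_t\M+\vu\cdot\nabla\M-\e\Delta\M)\big).
\end{aligned}\label{gT}
\end{gather}
These are required for all $\vp$ as in \eqref{mom}, all admissible $\Phi$, all $\mathcal P$-valued $\M\in\mathcal Z$, and all $0\le\psi\in C^2(\overline{Q_T})$ with $\partial_{\mathbf n}\psi=0$. The functions $\Phi,\Phi_1,\Phi_2$ are evaluated at $(\T,\M)$.
\end{definition}

All terms in \eqref{gT} are integrable for $r>\frac95$, because $|\T|^{1/2}\in L^{12/5}(Q_T)$ and $r'<\frac94$. A solution of either kind has \emph{finite energy} if, for a.e.\ $t$,
\begin{equation}\label{energy}
\begin{aligned}
&\Big[\io\Big(\frac12\vr|\vu|^2+P(\vr)+kL\eta\log\eta+\zeta\eta^2\Big)\Big]_0^t+W(t)\\
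&\quad+\iq\Big(\Sv(\vu):\nabla\vu+\Lambda(\dv\vu)+4\e kL|\nabla\sqrt\eta|^2+2\e\zeta|\nabla\eta|^2\Big)\le\iq\vr\ff\cdot\vu .
\end{aligned}
\end{equation}

\begin{remark}
Replacing an equation by an inequality coupled with the total energy is a device from the theory of heat conducting fluids \cite{FN}. Nothing is lost for smooth functions attaining the data. Indeed, \eqref{gT} with $\Phi=(1+\xi\cdot\A\xi)^{1/2}$, $\xi\in\R^3$, shows that the residual of \eqref{e4} is positive semidefinite. By \eqref{gmom} with $\vp=\vu$ (see Lemma \ref{approx}) the integral of its trace is nonpositive. Hence the residual vanishes.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{t1}
Let $r>\frac95$ and let \eqref{data} hold. There exist a finite energy generalized solution and a compact set $\Sigma\subset[0,T]$ of measure zero with the following properties.
\begin{itemize}
\item[(i)] On every interval $[t_0,t_1]\subset[0,T]\setminus\Sigma$ the solution is a weak solution, with its values at $t_0$ as data.
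\item[(ii)] If $2\le r<\frac52$, the upper box dimension of $\Sigma$ is at most $1-\frac16(r-1)(2r-3)^2$.
\item[(iii)] If $\T_0$ is positive definite a.e., then so is $\T$.
\end{itemize}
\end{theorem}

The bound in (ii) is $\frac56$ for $r=2$ and tends to zero as $r\to\frac52$. For $\eta_0=0$ and $\T_0=0$ the construction gives $\eta=0$ and $\T=0$, so \eqref{mom} holds on the whole of $(0,T)$. Thus the variational problem of \cite{FLM} is solvable for all $r>\frac95$.

The next result stays within the class of \cite{LP}.

\begin{theorem}\label{t2}
Assume in addition that $\T_0\in L^2(\Omega)$, that $\vu_0$ is Lipschitz and vanishes on $\partial\Omega$, and that $\Lambda(\dv\vu_0)\in L^1(\Omega)$.
\begin{itemize}
\item[(i)] For every $r\ge2$ one can take $0\notin\Sigma$, so a weak solution exists locally in time.
\item[(ii)] There is $r_*<\frac52$ such that one can take $\Sigma=\emptyset$ for every $r>r_*$. For these $r$ a finite energy weak solution exists on $[0,T]$.
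\end{itemize}
The number $r_*$ depends only on $\Omega$, $T$, $p$, $\Lambda$, the coefficients and bounds for the data.
\end{theorem}

By a \emph{strong solution} we mean a solution $(\wt\vr,\wt\vu,\wt\eta,\wt\T)$ of \eqref{e1}--\eqref{ibc} in the sense of distributions such that $\wt\vr,\wt\vu$ are Lipschitz on $\overline{Q_T}$, $\|\dv\wt\vu\|_{L^\infty(Q_T)}<\frac1b$, $\wt\eta,\wt\T\in\mathcal Z$ and $\wt\T\in\mathcal P$. This class differs from the one in \cite{LP}. In particular, no positive lower bound on $\eta_0$ is required.

\begin{theorem}\label{t3}
Let $r\ge2$. If a strong solution exists, then every generalized solution with the same data coincides with it.
\end{theorem}

Let $L^2_\sigma$ be the $L^2$-closure of the solenoidal fields in $C_c^\infty(\Omega;\R^3)$. Consider the complete metric space
\[
\mathcal X=L^2_\sigma\times\{\T_0\in L^2(\Omega):\ \T_0-\I\in\mathcal P\text{ a.e.}\}.
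\]

\begin{theorem}\label{t4}
Let $2\le r<\frac{11}5$ and $\vr_0=1$, and fix $\eta_0$ and $\ff$ as in \eqref{data}. The pairs $(\vu_0,\T_0)\in\mathcal X$ for which a weak solution exists on some interval $[0,t_*]$, $t_*>0$, form a meagre subset of $\mathcal X$.
\end{theorem}

These data satisfy the assumptions of \cite[Theorem 2.2]{LP}. That theorem therefore fails for $2\le r<\frac{11}5$, and in this range $0\in\Sigma$ for generic data in $\mathcal X$.

Two questions are left open. We do not know whether global weak solutions exist for all data at a fixed $r\in[\frac{11}5,\frac52)$. Nor do we prove that \eqref{e4} holds as an equality across the times in $\Sigma$.

\section{A priori estimates}\label{s3}

\subsection{Preliminaries}

We use Korn's inequality $\|\vv\|_{1,s}\le C\|\mathbb D^d\vv\|_s$ for $\vv\in W^{1,s}_0(\Omega)$, $1<s<\infty$, see \cite[Theorem 10.16]{FN}. It is a Calder\'on--Zygmund estimate, so its constant is locally bounded in $s$.

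\begin{lemma}\label{approx}
Let $\vp$ be Lipschitz on $\overline{Q_T}$, zero on $\partial\Omega$, and let $\Lambda(\dv\vp)\in L^1(Q_T)$. There are uniformly Lipschitz fields $\vp_j\in C_c^\infty([0,T]\times\Omega)$ with $\max|\dv\vp_j|<\frac1b$, such that $\vp_j\to\vp$ in $W^{1,s}(Q_T)$ for all $s<\infty$ and $\Lambda(\dv\vp_j)\to\Lambda(\dv\vp)$ in $L^1(Q_T)$. In particular, \eqref{gmom} extends to such $\vp$. If $\vp$ does not depend on $t$, neither do the $\vp_j$.
\end{lemma}

\begin{proof}
Let $d_\Omega={\rm dist}(\cdot,\partial\Omega)$, $\chi=\min\{1,(1+\delta^2\log(d_\Omega/\delta))_+\}$ and $\vp^\delta=(1-\delta)\chi\vp$. As $|\nabla\chi|\le\delta^2/d_\Omega$ and $|\vp|\le Cd_\Omega$, we have $\dv\vp^\delta=(1-\delta)\chi\dv\vp+\delta g$ with $|g|\le C\delta$. For small $\delta$ this gives $|\dv\vp^\delta|\le(1-\frac\delta2)\frac1b$. By convexity, $\Lambda(\dv\vp^\delta)\le\Lambda(\dv\vp)+\delta\Lambda(g)$. The asserted convergences for $\vp^\delta$ follow by dominated convergence, and it remains to mollify $\vp^\delta$.
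\end{proof}

For positive definite matrices $\B,\wt\B$ let
\[
\mathcal F(\B,\wt\B)=\min_{\X>0}\tfrac12\big(\X:\B+\X^{-1}:\wt\B\big).
\]
The minimum is attained at $\X=\B^{-1/2}(\B^{1/2}\wt\B\B^{1/2})^{1/2}\B^{-1/2}$, the positive definite solution of $\X\B\X=\wt\B$, see \cite{BJL}. From now on $\X$ denotes this matrix. The Bures distance $d$ is given by $d^2=\Tr\B+\Tr\wt\B-2\mathcal F$.

\begin{lemma}\label{bures}
The function $\mathcal F$ is smooth and concave, its partial gradients are $\frac12\X$ and $\frac12\X^{-1}$, and $\mathcal F=\X:\B=\X^{-1}:\wt\B$. If $\B,\wt\B\ge\I$, then
\begin{equation}\label{dist}
|(\I-\X)\B^{1/2}|=d,\qquad|\I-\X|\le d,\qquad|\I-\X^{-1}|\le d,\qquad|\X\B^{1/2}|^2=\Tr\wt\B .
\end{equation}
The function $\Phi(\A,\M)=\mathcal F(\I+\A,\I+\M)$ is admissible.
\end{lemma}

\begin{proof}
$\mathcal F$ is a minimum of linear functions and the minimizer is smooth. Together with $\X\B\X=\wt\B$ this gives the first sentence. Expanding the squares, we find
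\[
d^2=|(\I-\X)\B^{1/2}|^2=|(\I-\X^{-1})\wt\B^{1/2}|^2,\qquad|\X\B^{1/2}|^2=\Tr\wt\B,\qquad|\X^{-1}\wt\B^{1/2}|^2=\Tr\B.
\]
Multiplication by $\B^{1/2}$ or $\wt\B^{1/2}$ does not decrease the norm, so \eqref{dist} and \eqref{adm} follow.
\end{proof}

\subsection{Energy estimates}\label{s32}

We derive the estimates directly for the approximation used later. Let $X\subset C_c^\infty(\Omega;\R^3)$ be a finite-dimensional space and $\mathcal O=\{\vv\in X:\|\dv\vv\|_\infty<\frac1b\}$. With $\delta>0$ and $\Xi(z)=(1-b^2z^2)^{-3}-1$, define on $\mathcal O$ the convex $C^1$ function
\[
\mathcal J(\vv)=\io\Big(\frac{2\mu_0}r\big(1+|\mathbb D^d\vv|^2\big)^{r/2}+\Lambda(\dv\vv)+\delta\,\Xi(\dv\vv)\Big)\ge c\big(1+\|\vv\|_{1,r}^r\big).
\]
An \emph{approximate solution} consists of a Lipschitz curve $\vu:[0,T]\to\mathcal O$ and classical solutions $\vr>0$, $\eta\ge0$, $\T\in\mathcal P$ of \eqref{e1}, \eqref{e3}, \eqref{e4} with the Neumann conditions, such that for all $\vw\in X$
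\begin{equation}\label{gal}
\io\vr(\partial_t\vu+\vu\cdot\nabla\vu-\ff)\cdot\vw+\langle\mathcal J'(\vu),\vw\rangle=\io\big((p(\vr)+q(\eta))\I-\T\big):\nabla\vw .
\end{equation}
We put $J(t)=\mathcal J(\vu(t))$, a continuous function. In this section $r>\frac95$, and constants depend on the bounds in \eqref{data} but not on $X$ or $\delta$.

For $\vp\in C^1([0,T];X)$ and $\vw=\vu-\vp$, equations \eqref{gal} and \eqref{e1} give
\begin{equation}\label{rel}
\ddt\frac12\io\vr|\vw|^2+\langle\mathcal J'(\vu),\vw\rangle
=\io\Big(\vr(\ff-\partial_t\vp-\vu\cdot\nabla\vp)\cdot\vw+\big(p(\vr)+q(\eta)\big)\dv\vw-\T:\nabla\vw\Big).
\end{equation}
The density satisfies \eqref{rho}, and \eqref{geta} holds with equality, which bounds $\eta$ by Gronwall's lemma. Take $\vp=\mathbf 0$ in \eqref{rel}. Since $\iq\T:\nabla\vu=W(t)$, $|\dv\vu|<\frac1b$ and $\langle\mathcal J'(\vu),\vu\rangle\ge J-\mathcal J(\mathbf 0)$, we obtain
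\begin{equation}\label{basic}
\sup_{[0,T]}\big(\|\vu\|_2+\|\eta\|_2+\|\T\|_1\big)+\int_0^T\big(J+\|\nabla\eta\|_2^2\big)\le C .
\end{equation}

\subsection{Estimates of the extra stress}

We set
\[
\alpha=\frac2{2r-3}<\frac{10}3,
\]
so that $\alpha\le1$ exactly when $r\ge\frac52$. Part (a) below uses concave powers as in \cite{BG}.

\begin{lemma}\label{stress}
Approximate solutions have the following properties.
\begin{itemize}
\item[(a)] If $0<s<1$ and $s\le\frac23(r-1)$, then $\int_0^T\|\T\|_{3s}^s+\int_{Q_T}|\T|^{s+2/3}\le C$. The choice $s=\frac8{15}$ bounds $\T$ in $L^{6/5}(Q_T)$.
\item[(b)] For $K\ge1$ we have $|\{t:\|\T(t)\|_{9/4}^{4/5}>K\}|\le CK^{-1/20}$.
\item[(c)] If $1<m\le\frac94$ and $I=[t_0,t_1]$, then
\[
\sup_I\|\T\|_m^m\le C\big(1+\|\T(t_0)\|_m^m\big)\exp\Big(C\int_IJ^\alpha\Big).
\]
For $m\ge2$ the same bound holds for $\int_I\|\nabla\T\|_2^2$.
\end{itemize}
\end{lemma}

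\begin{proof}
Write $\mathcal L\theta=\partial_t\theta+\dv(\theta\vu)-\e\Delta\theta$. For positive $\theta$ with $\partial_{\mathbf n}\theta=0$ and for $s>0$,
\begin{equation}\label{power}
\ddt\io\theta^s=\io\Big(s\theta^{s-1}\mathcal L\theta+(1-s)\theta^s\dv\vu+\frac{4\e(1-s)}s|\nabla\theta^{s/2}|^2\Big).
\end{equation}
Let $\theta=1+\A:\T$, where $\A$ is a constant positive definite matrix. Then $\theta$ is comparable with $1+|\T|$, and \eqref{e4} gives
\begin{equation}\label{scalar}
-V\theta\le\mathcal L\theta\le V\theta+C\eta,\qquad V=C(1+|\nabla\vu|).
\end{equation}
For $s<1$ we deduce
\begin{equation}\label{lower}
\ddt\io\theta^s\ge c\|\theta^{s/2}\|_{1,2}^2-C\io V\theta^s,
\end{equation}
and $\io\theta^s$ is bounded by \eqref{basic}.

(a) By the H\"older and Sobolev inequalities and \eqref{basic},
\[
\io\theta^{s+2/3}\le\|\theta\|_1^{2/3}\|\theta\|_{3s}^s\le C\|\theta\|_{3s}^s\le C\|\theta^{s/2}\|_{1,2}^2 .
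\]
The assumption on $s$ means $sr'\le s+\frac23$. Hence $V\theta^s\le\epsilon_0\theta^{s+2/3}+C(\epsilon_0)V^r$ for every $\epsilon_0>0$. Choose $\epsilon_0$ small and integrate \eqref{lower}.

(b) Take $\A=\I$ and $s=\frac45$, and put $y=\io\theta^s$, $Z=\|\theta\|_{9/4}^s$. Interpolation between $L^1$ and $L^{12/5}$ gives $Z^{21/20}\le C\|\theta^{s/2}\|_{1,2}^2$. Thus
\begin{equation}\label{good}
y'\ge cZ^{21/20}-CK\|V\|_r\qquad\text{on }\{Z\le K\}.
\end{equation}
Consider a component of $\{Z>K\}$ which does not contain $0$, with end points $t'<t''$. Then $Z(t')=K$. Let $\underline\theta$ solve the Neumann problem
\[
\mathcal L\underline\theta=-V\underline\theta,\qquad\underline\theta(t')=\theta(t').
\]
By the maximum principle and \eqref{scalar}, $0<\underline\theta\le\theta$. Formula \eqref{power} with exponent $\frac94$ yields $\|\underline\theta(t)\|_{9/4}^s\le CK$ for $t\ge t'$. Applying \eqref{lower} to $\underline\theta$, we find
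\[
y(t'')\ge\io\underline\theta^s(t'')\ge y(t')-CK\int_{t'}^{t''}\|V\|_r .
\]
On a component containing $0$ we only use that $y$ is bounded. Summing over all components and adding the integral of \eqref{good} gives $\int_{\{Z\le K\}}Z^{21/20}\le CK$. Hence $|\{K/2<Z\le K\}|\le CK^{-1/20}$, and (b) follows by summation over the levels $2^jK$.

(c) For $g=\theta^{m/2}$ we have
\[
\io Vg^2\le C\|V\|_r\|g\|_2^{2-3/r}\|g\|_{1,2}^{3/r}\le\epsilon_0\|g\|_{1,2}^2+C(\epsilon_0)J^\alpha\|g\|_2^2 .
\]
Therefore \eqref{power} and \eqref{scalar} imply
\[
\ddt\|\theta\|_m^m+c\|\nabla\theta^{m/2}\|_2^2\le C\big(J^\alpha+\|\eta\|_m\big)\|\theta\|_m^m,
\]
and Gronwall's lemma applies. If $m\ge2$, then $|\nabla\theta|\le|\nabla\theta^{m/2}|$. This bounds $\nabla\T$, because the positive definite matrices $\A$ span all symmetric matrices.
\end{proof}

\subsection{Higher integrability in time}

To use part (c) we need $J\in L^\alpha$. Put
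\[
\bar r=\min\Big\{r,\frac{12}5\Big\},\qquad\nu=\frac{5\bar r-9}3\in(0,1],\qquad a=\max\Big\{4,\frac1\nu\Big\}.
\]

\begin{lemma}\label{vel}
Let $I=[t_0,t_1]$, $K\ge\max\{1,J(t_0)\}$, $G=1+\sup_I\|\T\|_{r'}^{r'}$ and $Y=\int_IJ^a$. Then
\begin{equation}\label{Y}
Y\le C|I|(K^a+G^a)+CK^{\frac23-a\nu}Y^{1+\nu}.
\end{equation}
If $r\ge\frac{12}5$, the last term can be omitted. Moreover, the norm of $\vu$ in $C^{0,1/4}(I;L^2)$ is bounded in terms of $K$, $G$ and $\int_IJ^4$.
\end{lemma}

\begin{proof}
Fix $s\in I$ and let $\vv=\vu(s)$, $\vw=\vu-\vv$, $N(t)=\max\{J(t),J(s)\}$. Define
\[
\sigma=\frac{2(5\bar r-9)}{5\bar r-6}\in(0,1],\qquad\gamma=\frac{3-\sigma}{\bar r}=\frac5{5\bar r-6},\qquad\bar r^*=\frac{3\bar r}{3-\bar r}.
\]
Then $\frac2{2-\sigma}=1+\nu$ and $\gamma(1+\nu)=\frac53$. By the H\"older and Sobolev inequalities,
\[
\io|\vu||\nabla\vv||\vw|\le\|\vu\|_{\bar r^*}\|\nabla\vv\|_{\bar r}\|\vw\|_{\bar r^*}^{1-\sigma}\|\vw\|_2^\sigma\le CN^\gamma\|\vw\|_2^\sigma .
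\]
We use \eqref{rel} with $\vp=\vv$. Since $\mathcal J$ is convex and $\dv\vw$ is bounded, for $t>s$ we get
\begin{equation}\label{freeze}
c\|\vw(t)\|_2^2+\int_s^t\big(J-J(s)\big)\le C\int_s^t\Big(G^{1/r'}N^{1/r}+N^\gamma\|\vw\|_2^\sigma\Big).
\end{equation}

For $z\ge K$ let $E_z=\{t\in I:J(t)>z\}$. If $s<s'$ are the end points of a component of $E_z$, then $J(s)=z$ and $N=J$ on $[s,s']$. Both terms on the left of \eqref{freeze} are then nonnegative. With $\omega=\sup_{[s,s']}\|\vw\|_2$, Young's inequality gives
\[
c\omega^2+\int_s^{s'}(J-z)\le\int_s^{s'}\Big(\frac J{2a}+CG\Big)+C\omega^\sigma\int_s^{s'}J^\gamma .
\]
We absorb $\omega$ by Young's inequality and sum over the components. The function $x\mapsto x^{1+\nu}$ is superadditive and $\int_{E_z}J^\gamma\le z^{\gamma-a}Y$, so
\[
\int_I(J-z)_+\le\int_{E_z}\Big(\frac J{2a}+CG\Big)+Cz^{\frac53-a(1+\nu)}Y^{1+\nu}.
\]
Multiply by $(a-1)z^{a-2}$ and integrate over $z>K$. As $a\nu\ge1$, the result is
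\[
\frac Ya-K^{a-1}\int_IJ\le\frac Y{2a}+CG\int_IJ^{a-1}+CK^{\frac23-a\nu}Y^{1+\nu}.
\]
Young's inequality now proves \eqref{Y}. If $r\ge\frac{12}5$, then $N^\gamma\|\vw\|_2^\sigma\le CN^{5/6}$. This term can then be included in $\frac J{2a}+CG$ from the start.

Finally, \eqref{freeze} implies $\|\vu(t)-\vu(s)\|_2^2\le C\int_s^t(J(s)^2+J^2)$, with constants now depending on $K$, $G$ and $\int_IJ^4$. Given $t,t+\tau\in I$, there is $s\in[t-\tau,t]\cap I$ with $J(s)^2\le C\tau^{-1/2}$; if $t-\tau<t_0$ we take $s=t_0$. Both $\vu(t)$ and $\vu(t+\tau)$ then lie within $C\tau^{1/4}$ of $\vu(s)$.
\end{proof}

\begin{lemma}\label{local}
Let $\alpha_1=\max\{\alpha,\frac2{3\nu}\}$. There is $c_0>0$ with the following property. If $K\ge1$ and $J(t_0)+\|\T(t_0)\|_{r'}^{r'}\le K$, then
\[
\int_{t_0}^{\min\{t_0+h(K),T\}}J^4\le C(K),\qquad h(K):=c_0K^{-\alpha_1}.
\]
For $2\le r\le\frac52$ we have $\alpha_1=\alpha$.
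\end{lemma}

\begin{proof}
Let $h=h(K)$ and $y(t)=K^{-a}h^{-1}\int_{t_0}^tJ^a$ for $t_0\le t\le\min\{t_0+h,T\}$. By H\"older's inequality, $\int_{t_0}^tJ^\alpha\le hK^\alpha y^{\alpha/a}\le c_0y^{\alpha/a}$. Lemma \ref{stress}(c) with $m=r'$ and \eqref{Y} on $[t_0,t]$ yield
\[
y\le C_1\exp\big(C_1c_0y^{\alpha/a}\big)+C_1c_0^\nu y^{1+\nu},
\]
where $C_1$ is independent of $K$ and $c_0$. For small $c_0$ this excludes the value $y=2C_1$. Since $y$ is continuous and $y(t_0)=0$, we get $y<2C_1$ throughout. The last assertion follows from $5\bar r-9\ge2r-3$ for $2\le r\le\frac52$.
\end{proof}

\section{Construction of a solution}\label{s4}

\subsection{Construction of approximate solutions}\label{s41}

Choose increasing finite-dimensional spaces $X_n$ whose union is dense in $C_c^\infty(\Omega;\R^3)$ for the $C^1(\overline\Omega)$ norm. Let $\mathcal O_n$ be the corresponding sets from Subsection \ref{s32}, and $\mathcal O_\infty=\bigcup_n\mathcal O_n$.

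Let $\vu_0^*$ be the projection of $\vu_0$ in $L^2(\vr_0\,{\rm d}x)$ onto the closure of the convex set $\mathcal O_\infty$. For every $\vv$ in this closure, $\io\vr_0|\vu_0^*-\vv|^2\le\io\vr_0|\vu_0-\vv|^2$. The field $\vp(0)$ belongs to the closure whenever $\iq\Lambda(\dv\vp)<\infty$, and otherwise \eqref{gmom} is trivial. It therefore suffices to prove \eqref{gmom} and \eqref{energy} with $\vu_0^*$ in place of $\vu_0$.

We take $\vu_{0,n}\in\mathcal O_n$ with $\vu_{0,n}\to\vu_0^*$ in $L^2$. We also take $\vr_{0,n}\in C^1(\overline\Omega)$ with the same bounds as $\vr_0$, and $\eta_{0,n}\ge0$, $\T_{0,n}\in\mathcal P$ in $C_c^\infty(\Omega)$. They are chosen to converge to the data in $L^2$, $L^2$ and $L^1$, respectively. Finally, let $\delta_n\to0^+$ satisfy $\delta_n\io\Xi(\dv\vu_{0,n})\le1$.

Fix $n$. For a given velocity in $C([0,t_1];\mathcal O_n)$, the linear problems \eqref{e1}, \eqref{e3}, \eqref{e4} have unique solutions depending continuously on it. They are classical when the velocity is Lipschitz in time \cite{LSU}. The maximum principle gives $\eta\ge0$, and $\T$ is symmetric by uniqueness. Let $\T^\pm$ be the positive and negative parts of $\T$. The function $\frac12|\T^-|^2$ is convex with gradient $-\T^-$, and $\T^+\T^-=0$. Testing \eqref{e4} with $-\T^-$ thus gives $\ddt\|\T^-\|_2^2\le C\|\nabla\vu\|_\infty\|\T^-\|_2^2$. Hence $\T\in\mathcal P$.

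By \eqref{rho}, equation \eqref{gal} can be solved for $\partial_t\vu$, and Schauder's theorem gives a local solution. It satisfies \eqref{basic}. All norms on $X_n$ are equivalent, so the choice $\vw=\partial_t\vu$ in \eqref{gal} yields $J'\le C(n)$. The sublevel sets of $\mathcal J$ are compact in $\mathcal O_n$. Indeed, if $\vv\in\overline{\mathcal O_n}$ and $|\dv\vv(x_0)|=\frac1b$, then $\Xi(\dv\vv)\ge c|x-x_0|^{-3}-1$ is not integrable. The solution therefore extends to an approximate solution $(\vr_n,\vu_n,\eta_n,\T_n)$ on $[0,T]$.

\subsection{The set of regular times}\label{s42}

Let $m=\max\{2,r'\}$. For a compact interval $I\subset[0,T]$ set
\[
\mathcal N_n(I)=\int_I\big(J_n^4+\|\nabla\T_n\|_2^2\big)+\sup_I\|\T_n\|_m+\|\vu_n\|_{C^{0,1/4}(I;L^2)}.
\]
We pass to a subsequence such that $\mathcal N_n(I)$ converges in $[0,\infty]$ for every $I$ with end points in $\mathbb Q\cup\{T\}$. Let $\mathcal R$ be the union of the interiors, relative to $[0,T]$, of those $I$ for which the limit is finite. Put $\Sigma=[0,T]\setminus\mathcal R$. Then $\Sigma$ is compact and
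\begin{equation}\label{N}
\sup_n\mathcal N_n(I)<\infty\qquad\text{for every compact interval }I\subset\mathcal R .
\end{equation}
Let $F(t)=\liminf_n\big(J_n(t)+\|\T_n(t)\|_{r'}^{r'}\big)$. We claim that, for $K\ge1$,
\begin{equation}\label{epoch}
F(t_0)<K\quad\Longrightarrow\quad\big(t_0,t_0+h(K)\big)\cap[0,T]\subset\mathcal R .
\end{equation}
Along a subsequence, Lemma \ref{local} bounds $\int J_n^4$ on this interval. Let $I$ be a compact subinterval with end points in $\mathbb Q\cup\{T\}$. By \eqref{basic} and Lemma \ref{stress}(b), there are times $t_n\in(t_0,\min I)$ at which $J_n+\|\T_n\|_m$ is bounded independently of $n$. Lemma \ref{stress}(c) and Lemma \ref{vel}, started at $t_n$, bound $\mathcal N_n(I)$ along the subsequence. Its limit is therefore finite, which proves \eqref{epoch}.

By \eqref{basic}, Lemma \ref{stress}(b) and Fatou's lemma, $F$ is finite a.e. By \eqref{epoch}, every point of $\Sigma\setminus\{T\}$ at which $F$ is finite is the left end point of a component of $\mathcal R$. There are countably many such points, so $|\Sigma|=0$.

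Now let $2\le r<\frac52$, $s=\frac23(r-1)$ and $\kappa=\frac13(r-1)(2r-3)<1$. Since $r'\le3s$, interpolation with $L^1$ gives $\|\T_n\|_{r'}^{r'\kappa}\le C\|\T_n\|_{3s}^s$. By Lemma \ref{stress}(a), $F^\kappa\in L^1(0,T)$. If $\tau$ is small and $t\in\Sigma\cap[\tau,T]$, then \eqref{epoch} shows that $F\ge(c_0/\tau)^{1/\alpha}$ on $(t-\tau,t)$. Hence a $\tau$-separated subset of $\Sigma$ has at most $C\tau^{\kappa/\alpha-1}$ points. This is Theorem \ref{t1}(ii).

\subsection{Estimates independent of $n$, strong convergence}

We pass to further subsequences without relabelling. By \eqref{rho}, \eqref{basic}, the equations and the Aubin--Lions lemma,
\[
\begin{gathered}
\vu_n\rightharpoonup\vu\ \text{ in }L^r(0,T;W^{1,r}_0),\qquad\dv\vu_n\rightharpoonup^*\dv\vu\ \text{ in }L^\infty(Q_T),\\
\vr_n\to\vr,\ \ \eta_n\to\eta\ \text{ in }C_{\rm weak}([0,T];L^2),\qquad\eta_n\to\eta\ \text{ in }L^2(Q_T).
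\end{gathered}
\]

Let $I\subset\mathcal R$ be a compact interval. By \eqref{N}, the $\vu_n$ are equicontinuous in $L^2$ on $I$, and their time averages are bounded in $W^{1,r}$. Thus $\vu_n\to\vu$ in $C(I;L^2)$.

Further, $\vu_n$ is bounded in $L^6(I;W^{1,9/5})\subset L^6(I;L^{9/2})$, while $\T_n$ and $\eta_n$ are bounded in $L^3(I;L^{18/5})$ and in $L^{10/3}(I\times\Omega)$. So $\vu_n\T_n$ and $\vu_n\eta_n$ are bounded in $L^2(I;L^2)$, and $\nabla\vu_n\T_n$ in $L^2(I;L^{6/5})$. Consequently $\partial_t\T_n$ and $\partial_t\eta_n$ are bounded in $L^2(I;(W^{1,2})^*)$. It follows that
\begin{equation}\label{convT}
\T_n\to\T\ \text{ in }L^3(I\times\Omega)\text{ and in }C_{\rm weak}(I;L^2),\qquad\T,\eta\in C(I;L^2).
\end{equation}
Since $|\Sigma|=0$, estimate \eqref{basic} and Lemma \ref{stress}(a) now give
\begin{equation}\label{convG}
\vu_n\to\vu\ \text{ in }L^2(Q_T),\qquad\T_n\to\T\ \text{ in }L^s(Q_T)\ \text{ for }1\le s<\tfrac65 .
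\end{equation}
In particular, \eqref{reg}, \eqref{mass} and \eqref{geta} hold, and \eqref{e4} holds weakly on each $I$.

It remains to identify the limits of $\Sv(\vu_n)$ and $p(\vr_n)$. Let $\mathbb K_n=\Sv(\vu_n)-p(\vr_n)\I\rightharpoonup\mathbb K$ in $L^{r'}(Q_T)$. We claim that
\begin{equation}\label{mono}
\limsup_{n\to\infty}\int_I\!\io\mathbb K_n:\nabla(\vu_n-\vu)\le0 .
\end{equation}
We argue at Lebesgue points in time, in the spirit of Zhikov \cite{Zhikov}.

Let $\mathcal B(\vv)=\io\Lambda(\dv\vv)$ on $\mathcal O_\infty$, and $\mathcal B=\infty$ elsewhere in $W^{1,r}_0$. Its lower semicontinuous envelope $\widehat{\mathcal B}$ is convex and nonnegative, so
\begin{equation}\label{lsc}
\int_I\widehat{\mathcal B}(\vu)\le\liminf_{n\to\infty}\int_I\mathcal B(\vu_n)<\infty .
\end{equation}
By \eqref{N} we may assume that $\Gamma_n=\io\mathbb K_n:\nabla\vu_n+\mathcal B(\vu_n)$ converges weakly in $L^4(I)$ to some $\Gamma$. Take a time-independent $\vp=\vv\in\mathcal O_\infty$ in \eqref{rel}, use the convexity of $\Lambda$ and $\Xi$, and integrate over $[s,t]\subset I$. The terms on the right which do not contain $p$ converge by the above. Estimating their limits, we obtain
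\[
\begin{aligned}
\int_s^t\Big(\Gamma-\io\mathbb K:\nabla\vv-\mathcal B(\vv)\Big)\le{}&C\|\vu(s)-\vv\|_2^2+C\int_s^t\big(1+\|\vu\|_{1,r}\|\vv\|_{1,r}\big)\|\vu-\vv\|_{1,r}\\
&+\int_s^t\|q(\eta)\|_{5/3}\|\dv(\vu-\vv)\|_{5/2}.
\end{aligned}
\]
For a.e.\ $s$ we can let $\vv\to\vu(s)$ in $W^{1,r}_0$ with $\mathcal B(\vv)\to\widehat{\mathcal B}(\vu(s))$. The divergences are bounded, so they converge in $L^{5/2}$. The first term on the right disappears in this limit.

Next divide by $t-s$ and let $t\to s^+$. The right-hand side tends to zero if $s$ is a Lebesgue point of $\vu\in L^2(I;W^{1,r})$, $\dv\vu\in L^{5/2}(I;L^{5/2})$ and $q(\eta)\in L^{5/3}(I;L^{5/3})$. Hence
\[
\Gamma\le\io\mathbb K:\nabla\vu+\widehat{\mathcal B}(\vu)\qquad\text{a.e.\ in }I .
\]
Integration over $I$ and \eqref{lsc} prove \eqref{mono}.

For the density we follow \cite{FLM}. By \eqref{mono} and the monotonicity of $\Sv$,
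\[
\liminf_{n\to\infty}\int_I\!\io p(\vr_n)\dv(\vu_n-\vu)\ge0 .
\]
The integrand is uniformly bounded and $|\Sigma|=0$, so the same holds with $(0,t)$ in place of $I$. The renormalized continuity equations give
\[
\io\big(P(\vr_n)-P(\vr)\big)(t)=o(1)-\iq\Big(p(\vr_n)\dv(\vu_n-\vu)+\big(p(\vr_n)-p(\vr)\big)\dv\vu\Big).
\]
Expand $P$ and $p$ around $\vr$. On the range \eqref{rho} we have $P''\ge c$ and $|p''|\le C$, and the linear terms tend to zero by weak convergence. Thus $g(t)=\limsup_n\|\vr_n(t)-\vr(t)\|_2^2$ satisfies $g(t)\le C\int_0^tg$, and so $g=0$.

The pressure now drops out of \eqref{mono}. By strict monotonicity, $\mathbb D^d\vu_n\to\mathbb D^d\vu$ in measure on every $I\times\Omega$, and hence on $Q_T$. In particular $\Sv(\vu_n)\rightharpoonup\Sv(\vu)$ in $L^{r'}(Q_T)$.

\subsection{Limit passage $n\to\infty$}

Let $\vp\in C^1([0,T];\mathcal O_j)$ for a fixed $j$, and let $\mathcal A_n$ and $W_n$ be formed with the approximate solutions. By \eqref{rel} and convexity,
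\[
\Big[\frac12\io\vr_n|\vu_n-\vp|^2\Big]_s^t+\int_s^t\mathcal A_n[\vp]+\int_s^t\!\!\io\T_n:\nabla\vu_n\le\delta_n\int_{Q_T}\Xi(\dv\vp)\to0 .
\]
In $\mathcal A_n$ we apply Fatou's lemma to $\Sv(\vu_n):\nabla\vu_n$ and weak lower semicontinuity to $\Lambda(\dv\vu_n)$. Its other terms converge.

If $[s,t]\subset\mathcal R$, the integral of $\T_n:\nabla\vu_n$ converges by \eqref{convT}, and we get \eqref{mom} with initial time $s$. If $s=0$ and $t\in\mathcal R$, this integral equals $W_n(t)\to W(t)$, and we get \eqref{gmom}. A general test function needs to be considered only if $|\dv\vp|\le\frac1b$ on the time interval in question. We multiply it by a constant smaller than one, approximate in $C^1$, and let the constant tend to one. As $\vu\in C(I;L^2)$, we also have $\vr\vu\in C(I;L^1)$. This proves Theorem \ref{t1}(i).

The approximate solutions satisfy \eqref{energy}. To see this, add \eqref{rel} with $\vp=\mathbf 0$, equation \eqref{e1} tested with $P'(\vr_n)$, and \eqref{e3} tested with $kL(1+\log\eta_n)+2\zeta\eta_n$. (Either $\eta_n\equiv0$ or $\eta_n>0$ for $t>0$.) The inequality passes to the limit by lower semicontinuity.

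They also satisfy \eqref{gT}, by the chain rule and the concavity of $\Phi$. By \eqref{adm} and \eqref{convG}, the functions $\Phi$, $\Phi_1$, $\Phi_1\T_n$ and $\Phi_2$, evaluated at $(\T_n,\M)$, converge strongly in $L^{9/4}(Q_T)$. In \eqref{gT} they multiply quantities which converge weakly in $L^{9/5}(Q_T)$. Moreover, $\T_n(t)\to\T(t)$ in $L^1$ for a.e.\ $t$. Hence \eqref{gT} holds in the limit.

Finally, take $\psi=1$ and $\Phi=\log\det(\A+\delta\I)$ in \eqref{gT}. Since $\eta\ge0$, we have $\Phi_1:\G\ge-C(1+|\nabla\vu|)$ uniformly in $\delta$. As $\delta\to0^+$, the quotient $\Phi/\log\delta$ tends to $\dim\ker\T$ and is dominated by $C(1+|\T|)$. Dividing by $\log\delta<0$, we obtain
\[
\Big[\io\dim\ker\T\Big]_0^t\le\frac1b\iq\dim\ker\T .
\]
Gronwall's lemma gives (iii). The proof of Theorem \ref{t1} is complete.

\subsection{Proof of Theorem \ref{t2}}

By Lemma \ref{approx}, $\vu_0^*=\vu_0$, and we can choose the approximate data so that $\|\vu_{0,n}\|_{1,\infty}$, $\io\Lambda(\dv\vu_{0,n})$ and $\|\T_{0,n}\|_2$ are bounded. Then $J_n(0)\le C$. For $r\ge2$, Lemmas \ref{local}, \ref{stress}(c) and \ref{vel} with $t_0=0$ bound $\mathcal N_n([0,h])$ for some $h>0$. This proves (i).

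Part (ii) is a perturbation from the critical exponent; compare \cite{CH} for the hyperdissipative Navier--Stokes equations. Let $r\ge\frac{12}5$, so that $a=4$, and put $y(t)=\int_0^tJ_n^\alpha$. Lemma \ref{vel} without the last term, together with Lemma \ref{stress}(c) for $m=2$, gives
\begin{equation}\label{exp}
\int_0^tJ_n^4\le Ce^{Cy(t)}.
\end{equation}
If $r\ge\frac52$, then $y$ is bounded by \eqref{basic}. For $r\in[\frac{12}5,\frac52]$, the constants in \eqref{basic} and \eqref{exp} can be chosen independent of $r$. H\"older's inequality with $\vartheta=(\alpha-1)/3$ then yields
\[
y(t)\le\Big(\int_0^tJ_n\Big)^{1-\vartheta}\Big(\int_0^tJ_n^4\Big)^{\vartheta}\le C_2\exp\big(C_2(\alpha-1)y(t)\big),
\]
with $C_2$ independent of $n$ and $r$.

Choose $r_*\in[\frac{12}5,\frac52)$ such that $2C_2^2(\alpha-1)<\log2$ for $r>r_*$. The continuous function $y$ starts at zero and cannot take the value $2C_2$. So it is bounded on $[0,T]$. By \eqref{exp} and Lemmas \ref{stress}(c) and \ref{vel}, $\mathcal N_n([0,T])$ is bounded. Thus $\Sigma=\emptyset$.

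\section{Weak-strong uniqueness}\label{s5}

We prove Theorem \ref{t3} by the relative energy method, as in \cite{LZ,LP}, but with the Bures distance in place of $|\T-\wt\T|$. Put
\[
\vw=\vu-\wt\vu,\qquad\B=\I+\T,\qquad\wt\B=\I+\wt\T,\qquad\mathbf a=\partial_t\wt\vu+\wt\vu\cdot\nabla\wt\vu-\ff\in L^\infty(Q_T).
\]
Let $\mathcal F$, $\X$ and $d$ be associated with $(\B,\wt\B)$ as in Lemma \ref{bures}. A tilde marks quantities formed with the strong solution.

By Lemma \ref{approx} we may take $\vp=\wt\vu$ in \eqref{gmom}. We subtract the momentum equation of the strong solution tested with $\vw$. The terms with $\Lambda$ have the right sign by convexity. Since $r\ge2$, we have $(\Sv(\vu)-\Sv(\wt\vu)):\nabla\vw\ge2\mu_0|\mathbb D^d\vw|^2$. Korn's inequality and $\io\dv\vu=\io\dv\wt\vu=0$ lead to
\begin{equation}\label{ws1}
\frac12\io\vr|\vw|^2(t)+W(t)+c\int_0^t\|\vw\|_{1,2}^2\le\iq\big(\B:\nabla\wt\vu+\wt\B:\nabla\vw+R_0\big),
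\end{equation}
where
\[
R_0=\big(p(\vr)-p(\wt\vr)+q(\eta)-q(\wt\eta)\big)\dv\vw-(\vr-\wt\vr)\,\mathbf a\cdot\vw-\vr(\vw\cdot\nabla\wt\vu)\cdot\vw .
\]

In terms of $\B$,
\[
\G=\nabla\vu\,\B+\B\nabla^{\rm T}\vu-\Big(\dv\vu+\frac1{2\lambda}\Big)\B+\HH,\qquad
\HH=\Big(\dv\vu+\frac{1+k\eta}{2\lambda}\Big)\I-\nabla\vu-\nabla^{\rm T}\vu,
\]
and
\begin{equation}\label{ws2}
W(t)=\Big[\frac12\io\Tr\B\Big]_0^t+\iq\Big(\frac1{4\lambda}\Tr\B-\frac12\Tr\HH\Big).
\end{equation}
The same formula holds for $\wt W$, and in addition $\wt W(t)=\iq\wt\B:\nabla\wt\vu$.

We use \eqref{gT} with $\psi=1$, $\M=\wt\T$ and the function $\Phi$ of Lemma \ref{bures}. Since $\X^{-1}\wt\B=\B\X$ and $\mathcal F=\X:\B=\X^{-1}:\wt\B$, it becomes
\begin{equation}\label{ws3}
\begin{aligned}
\Big[\io\mathcal F\Big]_0^t\ge\iq\Big(&\nabla\vu:\X\B+\nabla\wt\vu:\B\X-\frac{\mathcal F}{2\lambda}\\
&+\frac12\X:\HH+\frac12\X^{-1}:\big(\wt\HH+\Dv(\vw\wt\B)\big)\Big).
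\end{aligned}
\end{equation}
Add the identity for $\wt W$ to \eqref{ws1} and subtract \eqref{ws3}. With \eqref{ws2} and $\io\Tr\Dv(\vw\wt\B)=0$ we arrive at
\begin{equation}\label{ws4}
\frac12\io\big(\vr|\vw|^2+d^2\big)(t)+\int_0^t\Big(c\|\vw\|_{1,2}^2+\frac1{4\lambda}\|d\|_2^2\Big)\le\iq(R_0+R_1+R_2+R_3).
\end{equation}
Using $\wt\B=\X\B\X$, the new remainders are
\[
\begin{aligned}
R_1&=\nabla\vu:(\wt\B-\X\B)+\nabla\wt\vu:(\B-\B\X)\\
&=\nabla\vw:\X\B(\X-\I)+\nabla\wt\vu:(\X-\I)\B(\X-\I),\\
R_2&=\tfrac12(\I-\X):\HH+\tfrac12(\I-\X^{-1}):\wt\HH\\
&=\tfrac12(\I-\X):(\HH-\wt\HH)+\tfrac12(\I-\X)(\I-\X^{-1}):\wt\HH,\\
R_3&=\tfrac12(\I-\X^{-1}):\Dv(\vw\wt\B).
\end{aligned}
\]
The functions $\wt\B$, $\nabla\wt\B$, $\wt\HH$ and $\nabla\wt\vu$ are bounded. Therefore \eqref{dist} gives
\[
|R_1|+|R_2|+|R_3|\le Cd\,\big(d+|\vw|+|\nabla\vw|+|\eta-\wt\eta|\big).
\]
Since $q(\eta)-q(\wt\eta)=q'(\wt\eta)(\eta-\wt\eta)+\zeta(\eta-\wt\eta)^2$ and $\dv\vw$ is bounded,
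\[
|R_0|\le C\big(|\vr-\wt\vr|+|\eta-\wt\eta|+|\vw|\big)\big(|\vw|+|\nabla\vw|\big)+C|\eta-\wt\eta|^2 .
\]

It remains to control the two densities. Combine \eqref{geta}, the second identity in \eqref{mass} with $\psi=\wt\eta$, and the equation for $\wt\eta$. For $z=\eta-\wt\eta$ this gives
\begin{equation}\label{ws5}
\frac12\|z(t)\|_2^2+\e\int_0^t\|\nabla z\|_2^2\le-\iq\Big(\frac12z^2\dv\vu+z\dv(\wt\eta\vw)\Big)\le C\int_0^t\|z\|_2\big(\|z\|_2+\|\vw\|_{1,2}\big).
\end{equation}
The renormalized continuity equation gives the same estimate, without the $\e$ term, for $z=\vr-\wt\vr$.

Let $\mathcal E=\|\vw\|_2^2+\|d\|_2^2+\|\vr-\wt\vr\|_2^2+\|\eta-\wt\eta\|_2^2$. Adding \eqref{ws4} and the two versions of \eqref{ws5}, we get $\mathcal E(t)\le C\int_0^t\mathcal E$ by Young's inequality. Hence $\mathcal E=0$. By \eqref{dist}, $\X=\I$ and so $\T=\wt\T$. Theorem \ref{t3} is proved.

\section{Nonexistence of weak solutions for $2\le r<11/5$}\label{s6}

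A vortex of size $\ell$ and fixed energy has Reynolds number of order $\ell^{(5r-11)/2}$. For $r<\frac{11}5$ a small vortex is therefore almost inviscid, and it can stretch $\T$ by an arbitrarily large factor. Rescaling an inviscid flow is a familiar way to obtain norm inflation, see for instance \cite{CX}. We combine it with Baire's argument.

We use Gavrilov's theorem \cite{Gav}, see also \cite{CLV}. It provides a nonzero field $\vV\in C_c^\infty(\R^3;\R^3)$ and a smooth function $\Pi_0$ such that
\[
\dv\vV=0,\qquad\vV\cdot\nabla\vV+\nabla\Pi_0=0,\qquad\vV\cdot\nabla\Pi_0=0 .
\]

\begin{lemma}\label{euler}
Let $\delta,N>0$. There exist a steady incompressible Euler flow $(\vU,\Pi)\in C_c^\infty(\R^3)$, a field $\Theta_0\in C_c^\infty(\R^3;\mathcal P)$ and $s_*>0$ with the following properties. We have $\|\vU\|_{L^2}=\|\Theta_0\|_{L^2}=\delta$, and the solution of
\begin{equation}\label{transport}
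\partial_s\Theta+\Dv(\vU\Theta)=\nabla\vU\,\Theta+\Theta\nabla^{\rm T}\vU,\qquad\Theta(0)=\Theta_0,
\end{equation}
satisfies $\|\Theta(s_*)\|_{L^2}>N$.
\end{lemma}

\begin{proof}
If $\nabla\Pi_0$ vanished identically, testing $\dv(\vV\otimes\vV)=0$ with the position vector would give $\vV=\mathbf 0$. So there is $y_0$ with $\nabla\Pi_0(y_0)\ne\mathbf 0$, and then also $\vV(y_0)\neq\mathbf 0$.

Let $\vU=c\,(\Pi_0-\Pi_0(y_0))\vV$, with $c$ chosen so that $\|\vU\|_{L^2}=\delta$. This is a steady Euler flow with pressure $\frac{c^2}3(\Pi_0-\Pi_0(y_0))^3$. The pressure is constant outside a ball, and we subtract that constant.

The point $y_0$ is a zero of $\vU$, and $\nabla\vU(y_0)=c\,\vV(y_0)\otimes\nabla\Pi_0(y_0)$ is nonzero with square zero. The flow $Y_s$ of $\vU$ thus satisfies $\nabla Y_s(y_0)=\I+s\nabla\vU(y_0)$, which is unbounded in $s$. Now $Y_s$ preserves volume and $\Theta(s,Y_s)=\nabla Y_s\,\Theta_0\nabla^{\rm T}Y_s$. It suffices to take $s_*$ large and $\Theta_0=\phi\I$, with $\phi\ge0$ supported close to $y_0$.
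\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
For $N\in\mathbb N$, let $D_N\subset\mathcal X$ consist of the data which admit a weak solution on $[0,T/N]$ with $\|\T(t)\|_2+\|\eta(t)\|_2\le N$ for a.e.\ $t$. We show that $D_N$ is nowhere dense.

Suppose not. Then $\overline{D_N}$ contains a ball of radius $3\delta$ with centre $(\bar\vu,\bar\T)$, where $\bar\vu\in C_c^\infty(\Omega)$ is solenoidal. We place the origin in $\Omega\setminus{\rm supp}\,\bar\vu$. With the objects of Lemma \ref{euler} and small $\ell>0$, set
\[
\vv=\bar\vu+\ell^{-3/2}\vU(\cdot/\ell),\qquad\Pi_\ell=\ell^{-3}\Pi(\cdot/\ell),\qquad t_\ell=s_*\ell^{5/2},\qquad\nu_\ell=\ell^{(11-5r)/2}.
\]
Then $\nu_\ell\to0$ and $\nu_\ell^2\ge\ell$. The pair $(\vv,\bar\T+\ell^{-3/2}\Theta_0(\cdot/\ell))$ lies in the ball. We choose data in $D_N$ within distance $\ell$ of it, and a corresponding solution $(\vr,\vu,\eta,\T)$. Constants below do not depend on $\ell$.

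Let $\vw=\vu-\vv$. For $r\ge2$ we have $(\Sv(\vu)-\Sv(\vv)):\nabla\vw\ge c(|\mathbb D^d\vw|^2+|\mathbb D^d\vw|^r)$. The two parts of $\vv$ have disjoint supports, so $\vv\cdot\nabla\vv=\bar\vu\cdot\nabla\bar\vu-\nabla\Pi_\ell$. Inequality \eqref{mom} with $\vp=\vv$ therefore gives
\[
\begin{aligned}
&\Big[\frac12\io\vr|\vw|^2\Big]_0^t+c\int_0^t\big(\|\nabla\vw\|_2^2+\|\nabla\vw\|_r^r\big)\\
&\quad\le\iq\Big(\dv\Sv(\vv)+(\vr-1)\nabla\Pi_\ell+\vr\big(\ff-\bar\vu\cdot\nabla\bar\vu-\vw\cdot\nabla\vv\big)\Big)\cdot\vw\\
&\qquad+\iq\Big(\big(p(\vr)+q(\eta)-\Pi_\ell\big)\dv\vu-\T:\nabla\vw\Big).
\end{aligned}
\]
For $t\le t_\ell$, \eqref{rho} gives $|\vr-1|\le C\ell^{5/2}$. By scaling,
\[
\|\Pi_\ell\|_1\le C,\qquad\|\nabla\Pi_\ell\|_2+\|\nabla\vv\|_\infty\le C\ell^{-5/2},\qquad\|\dv\Sv(\vv)\|_2\le C\ell^{-\frac52(r-2)-2}=C\nu_\ell\ell^{-5/2}.
\]
Since $|\dv\vu|<\frac1b$ and $\|\T\|_2+\|\eta\|_2\le N$, the right-hand side is at most
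\[
\int_0^t\Big(C\ell^{-5/2}\big(\|\vw\|_2^2+\nu_\ell^2\big)+C+c\|\nabla\vw\|_2^2\Big).
\]
Gronwall's lemma yields
\begin{equation}\label{close}
\|\vw\|_{L^\infty(0,t_\ell;L^2)}^2+\int_0^{t_\ell}\|\nabla\vw\|_r^r\le C\nu_\ell^2 .
\end{equation}

For a function $g$ write $\hat g(s,y)=\ell^{3/2}g(\ell^{5/2}s,\ell y)$, extended by zero. This preserves spatial $L^2$ norms. By \eqref{close},
\[
\int_0^{s_*}\!\!\int|\nabla\hat\vw|^r=\nu_\ell^{-1}\int_0^{t_\ell}\|\nabla\vw\|_r^r\le C\nu_\ell .
\]
Hence $\hat\vu\to\vU$ in $L^2(0,s_*;W^{1,2}_{\rm loc}(\R^3))$ as $\ell\to0$. The rescaled stress is a weak solution of
\[
\partial_s\hat\T+\Dv(\hat\vu\hat\T)-\nabla\hat\vu\,\hat\T-\hat\T\nabla^{\rm T}\hat\vu=\e\ell^{1/2}\Delta\hat\T+\frac{\ell^{5/2}}{2\lambda}(k\hat\eta\I-\hat\T).
\]
Its initial value tends to $\Theta_0$ in $L^2_{\rm loc}$, and $\hat\T$ and $\hat\eta$ are bounded by $N$ in $L^\infty(0,s_*;L^2)$.

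A weak-$*$ limit of $\hat\T$ is thus a distributional solution of \eqref{transport} with norm at most $N$. Such solutions are unique, because the adjoint problem has smooth compactly supported solutions. So $\|\Theta(s_*)\|_{L^2}\le N$, contrary to Lemma \ref{euler}.

Every datum which admits a weak solution on some interval belongs to some $D_N$. The theorem follows.
\end{proof}

\end{document}
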